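# A short proof of Pan's theorem on the first Drinfeld covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lue Pan used bounded differential forms on the first Drinfeld covering to construct Banach representations of $\mathrm{GL}_2(\mathbb Q_p)$. He proved that they are non-zero admissible completions of depth zero supercuspidal representations, and computed their reductions modulo $p$. We reprove this with Laurent series on annuli. The proof uses no semistable model, crystalline cohomology, global method or $p$-adic Langlands correspondence. It also works for $p=2$.

## 1. Introduction

### 1.1. Setting

Let $p$ be a prime, odd until §7. Put $G=\mathrm{GL}_2(\mathbb Q_p)$, with centre $Z$, and $K=\mathrm{GL}_2(\mathbb Z_p)$. Let $D$ be the quaternion division algebra over $\mathbb Q_p$, with uniformizer $\Pi$ satisfying $\Pi^2=p$. Put $F=\mathbb Q_{p^2}$, $R=\mathbb Z_{p^2}$, $\mathbb F=R/p\cong O_D/\Pi$ and $N=p^2-1$. Write $\langle x\rangle$ for Teichmüller representatives. Let $E$ be a sufficiently large finite extension of $F$.

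As in [P], $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts on the right on Drinfeld's half plane $\Omega$ by $zg=(az+c)/(bz+d)$. The first covering $\Sigma_1$ is an $(O_D/\Pi)^\times$-torsor over $\Omega\hat\otimes\breve{\mathbb Q}_p$. The groups $G$ and $D^\times$ act on the left on its functions. The actions commute, and the two centres act in the same way. Both groups act on $\breve{\mathbb Q}_p$ by Frobenius raised to the valuation of the determinant or reduced norm [Dr, BC].

Let $\pi$ be an irreducible level zero representation of $D^\times$ that is not a character and has unitary central character. We may assume that $p$ acts trivially on $\pi$. Indeed, for an unramified unitary character $\psi$ there is a unit of $\breve{\mathbb Z}_p\otimes O_E$ on which Frobenius acts by $\psi(p)$, and multiplication by this unit twists all the objects below by $\psi$.

The functions fixed by the central element $p$ define the usual model of $\Sigma_1$ over $\mathbb Q_{p^2}$. (Locally, by (F1) below, $\Sigma_1$ is $t^N=f$ with $f$ defined over $\mathbb Q_p$. The element $p$ multiplies $t$ by a root of unity, so it fixes a constant multiple of $t$.) View this model over $\mathbb Q_p$ and extend scalars to $F$. We obtain a torsor
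$$X\longrightarrow Y=\Omega_F\sqcup\Omega_F .$$
The two sheets of $Y$ are exchanged by $\Pi$ and by the elements of $G$ whose determinant has odd valuation.

Write $\pi^\vee=\mathrm{Ind}_{O_D^\times p^{\mathbb Z}}^{D^\times}\theta$, where
$$\theta=\langle\cdot\rangle^m,\qquad m=i+(p+1)j,\qquad 1\le i\le p .$$
Replacing $m$ by $pm$ does not change $\pi$. It replaces $(i,j)$ by
$$(i',j')=(p+1-i,\ i+j-1).$$
The $\theta$-eigensheaf $\mathcal E$ of $\mathcal O_X$ is a $G$-equivariant line bundle on $Y$, with a connection $\nabla$. Applying $\mathrm{Hom}_{D^\times}(\pi^\vee,-)$ to the de Rham complex of $X$ gives that of $\mathcal E$.

Give forms the $G$-invariant norm
$$\|f\,dz\|=\sup\ |f|\cdot\mathrm{dist}(z,\mathbb Q_p).$$
Let $W$ be a ball about $0$ in $H^0(Y,\mathcal E\otimes\Omega^1)$. It is compact in the Fréchet topology: it is closed and bounded, the restriction maps of the standard affinoid exhaustion are compact, and $F$ is locally compact. Since $G$ acts cocompactly, the sections of any equivariant integral model of $\Omega^1$ are commensurable with $W$ (compare [Br2, Lemme 4.1.1]). Pan computes with the unit ball. For a compact $O_E$-module $M$, put $M^d=\mathrm{Hom}^{\rm cont}_{O_E}(M,E)$.

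We write $\mathrm{Ind}$ for induction from $KZ$ to $G$ with no support condition, with $p$ acting trivially. Realize $\mathrm{Sym}^r\mathbb F^2\otimes\det^l$ on polynomials of degree at most $r$, by
$$gP=(\det g)^l(bz+d)^rP(zg).$$
Let $w=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$, and let $S\ni1$ represent $I\backslash K$, where $I=\{g\in K:p\mid c\}$. The usual Hecke operator on $\mathrm{Ind}(\mathrm{Sym}^r\otimes\det^l)$ is
$$(T\Phi)(g)=(-1)^l\sum_{k\in S}\Phi(wkg)(0)\cdot k^{-1}z^r .\tag{1}$$
Finally, put $\sigma(m)=\mathrm{Sym}^{i-2}\otimes\det^{j+1}$, which is zero if $i=1$, and
$$\sigma_0=\sigma(m),\qquad \sigma_1=\sigma(pm)=\mathrm{Sym}^{p-1-i}\otimes{\det}^{i+j}.$$

### 1.2. The theorem

**Theorem.** *There is an isomorphism $H^1_{\rm dR}(Y,\mathcal E)\otimes_FE\cong \mathrm{JL}(\pi)^\vee\otimes D_\pi$ with $\dim_E D_\pi=2$, where $\vee$ is the algebraic dual. The module $W\otimes_RO_E$ injects into this space. For a line $\mathcal L\subset D_\pi$, put*
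$$M=(W\otimes_RO_E)\cap(\mathrm{JL}(\pi)^\vee\otimes\mathcal L),\qquad B(\pi,\mathcal L)=M^d .$$

**(a)** *$B(\pi,\mathcal L)$ is non-zero and admissible.*

**(b)** *$B(\pi,\mathcal L)$ is a unitary completion of $\mathrm{JL}(\pi)$.*

**(c)** *If $\widehat{\mathrm{JL}(\pi)}$ is the universal unitary completion, there is an exact sequence*
$$0\to\widehat{\mathrm{JL}(\pi)}\to(W\otimes_RO_E)^d\to B(\pi,\mathcal L)\to0 .$$

**(d)** *Choose $m$ with $i\ge2$, as we may. The balls form a decreasing chain $(W_n)_{n\in\mathbb Z}$ with $W_{n+2}=pW_n$. In the basis of $D_\pi$ fixed in §6, write $\mathcal L=(\lambda:\mu)$ with $\max(|\lambda|,|\mu|)=1$. Let $M_n$ be the module $M$ for $W=W_n$. If $i<p$, there are exact sequences*
$$0\to Q_{n+1}\to M_n/p\to Q_n\to0,$$
*where*
$$Q_{\rm even}=\ker(\lambda T-\mu\mid\mathrm{Ind}\,\sigma_0\otimes O_E/p),\qquad Q_{\rm odd}=\ker(\lambda-\mu T\mid\mathrm{Ind}\,\sigma_1\otimes O_E/p).$$
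*If $i=p$, then*
$$M_n/p\cong\ker\big(\lambda T-\mu(1+T^2)\mid\mathrm{Ind}\,\sigma_0\otimes O_E/p\big).$$

Parts (a), (b) and (d) are Pan's main theorem [P, Theorem 1.6], with the reductions of [P, Theorem 1.12]. Part (c) is [P, Corollary 1.7]. In §7 we determine the parity of $n$ for Pan's lattice.

Pan's coordinate $b$ is defined with the crystalline Frobenius in place of the intertwiner of Lemma 8. By Schur's lemma it is a constant multiple of $\mu/\lambda$. We do not evaluate this constant. Nor do we reprove his separate results on the semistable model and on Galois representations.

### 1.3. Previous proofs, and what is new

I know of two earlier proofs. Pan's paper has 99 pages. It builds a semistable model from Raynaud's group schemes and Drinfeld's polarization, passes to the crystalline cohomology of Deligne–Lusztig curves, and computes with hypercocycles.

Dospinescu and Le Bras [DLB] treat the whole Drinfeld tower. They use $p$-adic uniformization, local–global compatibility and the $p$-adic Langlands correspondence. As Pan notes, their work together with known results on that correspondence gives his main theorem, but does not seem to give (c) directly.

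The new point here is that the necessary information about the cohomology class of a bounded form is carried by **one Laurent coefficient on each annulus** (Proposition 6). The substitution $z\mapsto p/z$ turns this formula into the Hecke operator (1). A two-term recurrence replaces the crystalline computation, and Wilson's theorem replaces Frobenius. The method also removes Pan's hypothesis $p\ne2$.

Several ideas are borrowed.

- Writing $M$ as the kernel of a map that is surjective modulo $p$ is Pan's strategy. Compare also [BM].
- Equations for $\Sigma_1$ are due to Teitelbaum [Te]; see also [J1]. Classifying torsion bundles by $K$-invariance and by their fibre at a quadratic point is the method of Ardakov and Wadsley [AW].
- Section 3 is classical reduction of poles. It gives an elementary form of the lattices of Haastert and Jantzen [HJ].
- Filtrations like that of Lemma 7 are obtained from formal models in [GK, P, J2].

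None of these results is assumed.

### 1.4. Standard facts used

Besides Drinfeld's moduli description of $\Sigma_1$, we use the following.

**(F1)** Let $V_0$ be an affinoid obtained from $\mathbb P^1$ by removing disjoint open discs about $\infty$ and finitely many rational points $\xi$. Then $\mathcal O(V_0)$ is a principal ideal domain, and its units are the functions $C\prod(z-\xi)^{n_\xi}(1+h)$ with $|h|<1$. Functions on $V_0$ have Mittag-Leffler expansions [FP, Ch. 2].

**(F2)** The cuspidal representations $\rho_\theta\cong\rho_{\theta^p}$ of $\mathrm{GL}_2(\mathbb F_p)$ have dimension $p-1$. The Jordan–Hölder factors of $\rho_\theta$ modulo $p$ are the non-zero ones among $\sigma(m)$ and $\sigma(pm)$, so any one factor determines $\rho_\theta$ [Di, §1]. Moreover $\mathrm{JL}(\pi)=\text{c-Ind}_{KZ}^G\,\rho_\theta^\vee$, and this is irreducible [BH, §§11, 56]. Thus $\mathrm{JL}(\pi)^\vee=\mathrm{Ind}\,\rho_\theta$.

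**(F3)** Let $\sigma$ be an irreducible representation of $\mathrm{GL}_2(\mathbb F_p)$ over a finite field of characteristic $p$, and let $f\ne0$ be a polynomial. On $\text{c-Ind}\,\sigma$, the operator $f(T)$ is injective with admissible cokernel. The cokernel is non-zero if $\deg f>0$ [BL, Br1]. Up to a scalar, $T$ is the only Hecke operator supported on $KZwK$. Its transpose is therefore a non-zero multiple of $T$ on $\mathrm{Ind}\,\sigma^\vee$.

**(F4)** On compact torsion-free $O_E$-modules, $M\mapsto M^d$ is exact, and the continuous dual of $M^d$ is $M[1/p]$. The representation $M^d$ is admissible if and only if the Pontryagin dual of $M/\mathfrak m_EM$ is admissible ([ST] and Nakayama's lemma).

## 2. The covering near a vertex

Put $u=z-z^p$. Consider the region
$$|u(z)|>|p|\max(1,|z|)^{p+1}.$$
It is the union of the affinoid $|z|=|u|=1$ and the $p+1$ annuli $Ak$ for $k\in S$, where $A=\{|p|<|z|<1\}$. Let $U$ and $U'$ be its copies on the two sheets of $Y$, and call their $G$-translates *stars*.

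The stars form an admissible covering of $Y$. They fall into two orbits, those of $U$ and $U'$, and both $U$ and $U'$ have stabilizer $KZ$. Two distinct stars that meet belong to different orbits and meet in one annulus. There are no triple intersections.

For $g\in K$, define $h_g$ by
$$u(zg)(bz+d)^{p+1}=\langle\det g\rangle(1+h_g)\,u(z).$$
Then $uh_g\in p\mathbb Z_p[z]$ has degree at most $p+1$. So $|h_g|<1$ on $U$, and $(1+h_g)^\beta$ is defined there for every $\beta\in\mathbb Z_p$. Put
$$\alpha=\frac{i}{p+1},\qquad \alpha'=1-\alpha=\frac{i'}{p+1}.$$

**Lemma 1.** *Label the sheets suitably. Then $\mathcal E|_U$ has a generator $y$ such that $y^N$ is a constant times $u^{-N\alpha}$, so that $\nabla y=-\alpha\,y\,du/u$, and*
$$gy=\langle\det g\rangle^j(bz+d)^i(1+h_g)^{-\alpha}\,y\qquad(g\in K).\tag{2}$$
*The same holds on $U'$, with a generator $y'$ and with $i',j',\alpha'$.*

*Proof.* Exhaust $U$ by $K$-stable affinoids as in (F1), with $\xi$ running through the roots of $u$. Functions $1+h$ with $|h|<1$ are $N$-th powers. So on each affinoid $\mathcal E$ has a generator with
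$$y^N=C\prod(z-\xi)^{n_\xi}.$$
Put $n_\infty=-\sum n_\xi$. These $p+1$ integers are the degrees of the dominant terms of $y^N$ on the annuli. Modulo $N$ they do not depend on the generator. Since $K$ permutes the annuli transitively, they are all congruent modulo $N$. Their sum is zero, so they are divisible by $p-1$.

We may therefore arrange that $y^N=Cu^{-(p-1)i_0}$ with $0\le i_0\le p$. Such a generator is unique up to a constant, so we obtain one on all of $U$. Comparing $N$-th powers shows that
$$gy\big/\big((bz+d)^{i_0}(1+h_g)^{-i_0/(p+1)}y\big)$$
is a constant $N$-th root of unity. By the cocycle relations it is a character of $K$. Its order is prime to $p$, so it has the form $\langle\det\rangle^{j_0}$.

It remains to identify $i_0$ and $j_0$. Take $z_0\in R$ with reduction outside $\mathbb F_p$. The map $g\mapsto\beta=bz_0+d$ identifies the stabilizer of $z_0$ in $K$ with $R^\times$. By the formula just proved, this stabilizer acts on the fibre $\mathcal E_{z_0}$ by $\langle\beta\rangle^{i_0+(p+1)j_0}$.

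On the other hand, $z_0$ classifies a formal $O_D$-module $\mathcal X$ with a framing quasi-isogeny $\varrho$, and $g$ replaces $\varrho$ by $\varrho g$. If $g$ fixes $z_0$, then $\varrho g\varrho^{-1}$ lifts uniquely to an automorphism $\gamma$ of $\mathcal X$. The element $g$ acts on the fibre $\mathcal X[\Pi](\mathbb C_p)\smallsetminus\{0\}$ as $\gamma^{-1}$. By uniqueness of lifts, $\beta\mapsto\gamma$ extends to a ring homomorphism $R\to\mathrm{End}_{O_D}\mathcal X$.

Hence $R$ acts on the $O_D/\Pi$-line $\mathcal X[\Pi](\mathbb C_p)$ through one of the two field isomorphisms $R/p\cong O_D/\Pi$. The character on $\mathcal E_{z_0}$ is therefore $\langle\beta\rangle^m$ or $\langle\beta\rangle^{pm}$. Each occurs on one sheet, because $\Pi$ commutes with $G$, exchanges the sheets and conjugates $\theta$ to $\theta^p$. ∎

Sections 3 and 4 allow any $1\le i\le p$, so they apply to both stars. Objects on $U'$ will carry a prime.

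## 3. The cohomology of a star

Put $V=H^1_{\rm dR}(U,\mathcal E)$ and $e_n=z^ny\,dz$ for $n\in\mathbb Z$. Write $[\omega]$ for the class of a form in $V$, and set
$$\Lambda=\sum_{n=0}^{p-2}R[e_n],\qquad \Lambda^+=p\Lambda+\sum_{n=0}^{i-2}R[e_n].$$

On the annulus about a root $\xi$ of $u$, put $t=z-\xi$. Then $u/(u'(\xi)t)\in1+t\mathbb Z_p[t]$. The generator $(u/(u'(\xi)t))^{\alpha}y$ differentiates like $t^{-\alpha}$, and we denote it by this symbol. Likewise, on the annulus at $\infty$ we write $z^{-p\alpha}=(1-z^{1-p})^\alpha y$.

Neither $\alpha$ nor $p\alpha$ is an integer, and $|n-\beta|^{-1}$ grows at most linearly in $n$ when $\beta\in\mathbb Q\smallsetminus\mathbb Z$. Termwise integration therefore shows that **$\nabla$ is bijective on each annulus**, with continuous inverse. Mayer–Vietoris now gives
$$H^1_{\rm dR}(Y,\mathcal E)=\mathrm{Ind}\,V\oplus\mathrm{Ind}\,V'.\tag{3}$$

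**Lemma 2.** *The classes $[e_0],\dots,[e_{p-2}]$ form a basis of $V$, and $\omega\mapsto[\omega]$ is continuous. Suppose that $f\in R[z,1/u]$ has poles of order at most $n$ at the roots of $u$, where $n\geq1$, and is $O(z^{p-2})$ at $\infty$. Then*
$$[fy\,dz]\in p^{-\ell_n}\Lambda,\qquad\text{where }\ \ell_n=\max_{0\le\nu<n}v_p(\alpha+\nu).$$

*Proof.* On each annulus write $\omega=\nabla(f_\xi\,uy)$, including $\xi=\infty$. Let $f_*\in\mathcal O(U)$ be the sum of the principal parts of the $f_\xi$ for finite $\xi$ and of the terms of $f_\infty$ of degree at least $0$ in $z$. Then $f_\xi-f_*$ extends across the disc about $\xi$, and vanishes at $\infty$ when $\xi=\infty$. For any function $\psi$,
$$\nabla(\psi\,uy)=(u\psi'+\alpha'u'\psi)\,y\,dz.\tag{4}$$
Hence $\omega-\nabla(f_*uy)=Py\,dz$, where $P$ is entire and $O(z^{p-2})$. So $P$ is a polynomial of degree at most $p-2$. It depends continuously on $\omega$.

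Suppose conversely that $Py\,dz=\nabla(\psi\,uy)$ with $P$ of this kind. Termwise integration shows that $\psi$ extends across all the discs and vanishes at $\infty$. Thus $\psi=0$, which proves linear independence.

For $\omega=fy\,dz$ as in the statement, $f_\infty$ contributes nothing to $f_*$. The only denominators in the other contributions are $\alpha+\nu$ with $0\le\nu<n$. So $p^{\ell_n}f_*\in R[z,1/u]$, and $p^{\ell_n}P\in R[z]$. ∎

Taking $\psi=z^{-n}$ in (4) gives the recurrence
$$[e_{-n}]=q_n[e_{p-1-n}],\qquad q_n=\frac{n-p\alpha'}{n-\alpha'} .\tag{5}$$
For $1\le n\le p$ we have $q_n\in\mathbb Z_p$, except that $q_{i'}=1/p$. If $i<p$, then $q_1\equiv1/i\pmod p$.

Let $\tau=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, which acts by $z\mapsto z+1$, and put $\delta=\tau-1$.

**Lemma 3.** *We have $V\cong\rho_\theta$. The lattices $\Lambda$ and $\Lambda^+$ are $K$-stable, and $[e_n]\mapsto z^n$ identifies $\Lambda^+/p\Lambda$ with $\sigma(m)$. The lattice $\Lambda$ is free of rank one over $R[\tau]\cong R[\zeta_p]$. For $0\le n\le p-2$,*
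$$[e_n]\approx n!\,\delta^{p-2-n}[e_{p-2}],$$
*where $\approx$ means equality up to a factor in $1+\delta R[\tau]$. In particular $\Lambda^+=\delta^{p-i}\Lambda$.*

*Proof.* First, every $g=1+pC\in K$ acts trivially. Formula (2) makes sense for $g_t=1+tpC$, with $t$ in the closed unit disc, and it respects the connection. Write the pullback of $\omega$ along $(t,z)\mapsto zg_t$ as $\sum\omega_nt^n+f\,dt$. This form is closed, so $n\omega_n$ is exact for all $n\geq1$. Hence $[g\omega]=[\omega_0]=[\omega]$.

The group $\mathrm{GL}_2(\mathbb F_p)$ is generated by $\tau$, by $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and by the matrices $\mathrm{diag}(a,d)$ with $a,d\in\mu_{p-1}$. For $s$ and the diagonal matrices, $h_g=0$ and
$$\mathrm{diag}(a,d)\,e_n=a^{j+1+n}d^{\,i+j-1-n}e_n,\qquad se_n=(-1)^{j+1}e_{i-2-n}.\tag{6}$$
These elements preserve $\Lambda$ by (5), since $i-2-n>-i'$ for $n\le p-2$.

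Next, $\tau e_n=(z+1)^n(1+pQ/u)^{-\alpha}y\,dz$, where $Q\in\mathbb Z[z]$ has degree less than $p$. Expand by the binomial series. The number $\nu!\binom{-\alpha}{\nu}$ is divisible by $p^{\ell_\nu}$. So for $0\le n\le p-2$ and $\nu\ge1$, Lemma 2 puts the class of the $\nu$-th term in $(p^\nu/\nu!)\Lambda\subset p\Lambda$. Thus $\tau$ preserves $\Lambda$, and acts on $\Lambda/p\Lambda$ by $P(z)\mapsto P(z+1)$.

These formulas show that $\Lambda^+$ is $K$-stable and that $\Lambda^+/p\Lambda=\sigma(m)$. If $i=1$, then $q_1,\dots,q_{p-1}\equiv1\pmod p$, and the same formulas give $\Lambda/p\Lambda=\sigma(pm)$.

On $V$ we have $\tau^p=1$ and $\tau\ne1$. The $p$-th cyclotomic polynomial is irreducible over $F$ and has degree $\dim V$. So $V$ is a line over $F(\zeta_p)$, on which $\tau$ acts as $\zeta_p$. It is therefore cuspidal, and (F2) identifies it with $\rho_\theta$.

Finally, $R[\zeta_p]$ is a discrete valuation ring with uniformizer $\delta$. The remaining assertions follow from $\delta z^n=nz^{n-1}+\cdots$ and $(p-2)!\equiv1\pmod p$. ∎

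**Lemma 4.** *We have $p[e_{-1}]\in\Lambda^+$, and $p^{n-1}[e_{-n}]\in\Lambda^+$ for all $n\ge2$.*

*Proof.* For $n=1,2$, (5) gives $p[e_{-n}]\in p\Lambda$ unless $n=i'$. In that case $p[e_{-n}]=[e_{i-2}]\in\Lambda^+$. For $n=3$, (5) gives $[e_{-3}]\in p^{-1}\Lambda$; apply it twice if $p=3$. For $n\ge4$ we have $p^{\ell_n}<(p+1)n\le p^{n-1}$, and Lemma 2 applies. ∎

## 4. Bounded forms on a star

Expand a form on $A$ as
$$\omega=\sum_{n\in\mathbb Z}c_n(\omega)\,z^{n-\alpha}dz .$$
Multiply the norm by a positive constant so that $\|e_0\|_A=1$. Then $|z^{n-\alpha}dz|=|z|^{n+1-\alpha}$ on $A$, so
$$\|\omega\|_A=\sup_n|c_n(\omega)|\max(1,p^{\alpha-n-1}).\tag{7}$$
By the maximum principle, $\|\omega\|_U=\max_{k\in S}\|k\omega\|_A$. All non-zero finite norms lie in $p^{\mathbb Z}\cup p^{\alpha+\mathbb Z}$.

Let $\mathcal H$ and $\mathcal P$ be the balls of radius $1$ and $p^\alpha$ in the forms on $U$. Then $\mathcal P\supset\mathcal H\supset p\mathcal P$. Define $\mathcal H(Ak)$ and $\mathcal P(Ak)$ in the same way. By (7), both $\mathcal H(A)$ and $\mathcal P(A)$ require all $c_n$ to lie in $R$. The further conditions, for $n\ge1$, are
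$$c_{-n}\in p^nR\ \text{ for }\mathcal H(A),\qquad c_{-n}\in p^{n-1}R\ \text{ for }\mathcal P(A).$$

For $n\le i-2$, the form $e_n$ has norm at most $1$ on every annulus other than $A$. This is clear at the finite ends, and follows from (6) at $\infty$. Therefore $e_0,\dots,e_{i-2}\in\mathcal H$, and
$$\mathcal P_0:=\Big\{\sum_{n\ge1}b_np^{n-1}e_{-n}:b_n\in R\Big\}\subset\mathcal P .$$

If $\omega=fy\,dz\in\mathcal P$, then $f$ reduces on the central affinoid to a rational function $\bar\omega\in\mathbb F[z,1/u]$. Its expansion at $0$ is $(1-z^{p-1})^\alpha\sum c_n(\omega)z^n$ modulo $p$. By (2), $K$ acts on these reductions by the formula that defines $\sigma(m)$.

**Lemma 5.**

(i) *If $\omega\in\mathcal P$ and $p\mid c_{-1}(k\omega)$ for all $k\in S$, then $\bar\omega\in\sigma(m)$. Reduction gives $\mathcal H/p\mathcal P\cong\sigma(m)$.*

(ii) *Restriction gives $\mathcal P/\mathcal H\cong\bigoplus_{k\in S}\mathcal P(Ak)/\mathcal H(Ak)$. The module $k^{-1}\mathcal P_0$ maps onto the summand indexed by $k$.*

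*Proof.* (i) The hypothesis says that no $k\bar\omega$ has a pole at $0$. So $\bar\omega$ is a polynomial of degree at most $i-2$. This applies to every $\omega\in\mathcal H$, and the forms $e_n$ give surjectivity. An element of $\mathcal H$ has zero reduction exactly when all $c_n(k\omega)$ are divisible by $p$, that is, when it lies in $p\mathcal P$.

(ii) Injectivity is the maximum principle. The form $\sum b_np^{n-1}e_{-n}$ is congruent to $\sum b_np^{n-1}z^{-n-\alpha}dz$ modulo $\mathcal H(A)$, and has norm at most $1$ on the other annuli. So $\mathcal P_0$ maps onto the summand of $A$. Translate by $K$. ∎

**Proposition 6.** *For every $\omega\in\mathcal P$,*
$$[\omega]\equiv\sum_{k\in S}c_{-1}(k\omega)\,k^{-1}[e_{-1}]\pmod{\Lambda^+}.\tag{8}$$
*In particular $[\mathcal H]\subset\Lambda^+$. If $i<p$, then $[\mathcal P]\subset\Lambda$, and for $\omega\in\mathcal H$ the image of $[\omega]$ in $\Lambda^+/p\Lambda=\sigma(m)$ is $\bar\omega$.*

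*Proof.* Let $\Delta(\omega)\in V$ be the difference of the two sides of (8). We have $c_{-1}(\mathcal H(A))\subset pR$, and on $\mathcal P_0$ we have $c_{-1}\equiv b_1\pmod p$. So Lemma 4 and the $K$-stability of $\Lambda^+$ show that $\Delta$ maps $e_0,\dots,e_{i-2}$ and each $k^{-1}\mathcal P_0$ into $\Lambda^+$.

By Lemma 5, these forms span $\mathcal P$ modulo $p\mathcal P$. Hence $\Delta(\mathcal P)\subset\Lambda^++p\Delta(\mathcal P)$. The module $\Delta(\mathcal P)$ is bounded by continuity, so Nakayama's lemma gives (8).

The other assertions follow from Lemma 4, Lemma 5(i), and the fact that $[e_{-1}]\in\Lambda$ when $i<p$. ∎

## 5. Comparing the two stars

From now on $i\ge2$, so $i'<p$. We keep the norm for which $\|e_0\|_A=1$.

The element $w$ acts by $z\mapsto p/z$ and exchanges $A\subset U$ with $A'\subset U'$. Its square acts trivially. The sections $w(z^{-\alpha'})$ and $z^{1-\alpha}$ on $A$ both satisfy $\nabla f=\alpha'f\,dz/z$, so they are proportional. Rescale $y'$ so that $w(z^{-\alpha'})=-z^{1-\alpha}$. Then
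$$w(z^{n-\alpha'}dz)=p^{n+1}z^{-n-1-\alpha}dz .\tag{9}$$
In particular, every global form satisfies
$$c'_{-1}(\omega)=c_0(w\omega),\qquad c_{-1}(\omega)=p\,c'_0(w\omega).\tag{10}$$

By (9), $\|e'_0\|_{A'}=p^{-\alpha'}$. Let $W_0,W_1,W_2$ be the global balls of radii $1,\ p^{-\alpha'},\ p^{-1}$, and put $W_{n+2}=pW_n$. By (7), these are all the balls. The local balls of the same radii are:

| | $W_0$ | $W_1$ | $W_2$ |
|---|---|---|---|
| on $U$ | $\mathcal H$ | $p\mathcal P$ | $p\mathcal H$ |
| on $U'$ | $\mathcal P'$ | $\mathcal H'$ | $p\mathcal P'$ |

**Lemma 7.** *Sending $\omega$ to $g\mapsto\overline{g\omega|_U}$, respectively to $g\mapsto\overline{g\omega|_{U'}}$, gives equivariant topological isomorphisms*
$$W_0/W_1\cong\mathrm{Ind}\,\sigma_0,\qquad W_1/W_2\cong\mathrm{Ind}\,\sigma_1 .$$

*Proof.* Let $C^0_n$ be the product, over all stars, of the balls with the same radius as $W_n$. Let $C^1_n$ be the corresponding product over all annuli. Then $W_n$ is the kernel of the Čech differential $\partial:C^0_n\to C^1_n$. By the table and Lemma 5(i),
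$$C^0_0/C^0_1=\mathrm{Ind}\,\sigma_0\times\mathrm{Ind}(\mathcal P'/\mathcal H').$$
Each annulus lies in exactly one translate of $U'$. So by Lemma 5(ii), $\partial$ maps the second factor bijectively onto $C^1_0/C^1_1$. On this graded piece, $\partial$ is therefore surjective, and its kernel projects isomorphically onto $\mathrm{Ind}\,\sigma_0$.

The same holds in degree $1$, with $U$ and $U'$ exchanged. By completeness, each map $C^0_n\to C^1_n$ is surjective. The snake lemma gives the two isomorphisms. They are continuous maps of compact modules, hence homeomorphisms. ∎

**Lemma 8.** *There is a unique $K$-isomorphism $\varphi:V\to V'$ with*
$$\varphi[e_{i-2}]=(-1)^{j+1}[e'_{-1}].$$
*It satisfies $\varphi(\Lambda^+)=\Lambda'$ and $\varphi(p\Lambda)=\Lambda'^+$. If $i<p$, then*
$$\varphi(p[e_{-1}])\equiv(-1)^{j'+1}[e'_{i'-2}]\pmod{p\Lambda'}.$$

*Proof.* By Lemma 3, $V$ and $V'$ are isomorphic and absolutely irreducible. By (6), the eigenspaces of the diagonal torus are lines, and $[e_{i-2}]$ and $[e'_{-1}]$ have the same character. This gives $\varphi$.

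Over $R[\tau]$, these two vectors generate $\Lambda^+=\delta^{p-i}\Lambda$ and $\Lambda'$. Hence $\varphi(\Lambda^+)=\Lambda'$ and $\varphi(p\Lambda)=\delta^{i-1}\Lambda'=\Lambda'^+$.

Let $i<p$. Lemma 3 and the congruence $q_1\equiv1/i$ give
$$[e_{i-2}]\approx i\,(i-2)!\,\delta^{p-i}[e_{-1}],\qquad [e'_{i'-2}]\approx i'(i'-2)!\,\delta^{i-1}[e'_{-1}].$$
We have $\delta^{p-1}\approx-p$. By Wilson's theorem,
$$-ii'(i-2)!\,(i'-2)!\equiv i!\,(p-1-i)!\equiv(-1)^{i+1}\pmod p .$$
Therefore $[e'_{i'-2}]\approx(-1)^{i+j}\varphi(p[e_{-1}])$. Both sides lie in the same eigenline of the torus, so their ratio lies in $1+pR$. Finally, $i+j=j'+1$. ∎

## 6. Proof of the theorem

For a global form $\omega$, define two elements of $\mathrm{Ind}\,V$ by
$$\mathrm{cl}(\omega)(g)=[g\omega|_U],\qquad \mathrm{cl}'(\omega)(g)=\varphi^{-1}[g\omega|_{U'}].$$
By (3), Lemma 3 and (F2), the pair $(\mathrm{cl},\mathrm{cl}')$ identifies $H^1_{\rm dR}(Y,\mathcal E)\otimes E$ with $\mathrm{JL}(\pi)^\vee\otimes E^2$. This is our basis of $D_\pi$.

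Put $J_0=\mathrm{Ind}\,\Lambda^+$, $J_1=\mathrm{Ind}\,p\Lambda$ and $J_{n+2}=pJ_n$. Then $J_0/J_1=\mathrm{Ind}\,\sigma_0$, and $\varphi$ identifies $J_1/J_2$ with $\mathrm{Ind}\,\sigma_1$. If $i=p$, then $\sigma_1=0$, so $W_1=W_2$ and $J_1=J_2$.

**Proposition 9.** *Both $\mathrm{cl}$ and $\mathrm{cl}'$ map $W_n$ into $J_n$. The induced maps $W_n/W_{n+1}\to J_n/J_{n+1}$ are:*

| | $\mathrm{cl}$ | $\mathrm{cl}'$ |
|---|---|---|
| $i<p$, $n$ even | $1$ | $T$ |
| $i<p$, $n$ odd | $T$ | $1$ |
| $i=p$, $n$ even | $1+T^2$ | $T$ |

*Proof.* The inclusions and the two entries equal to $1$ follow from Proposition 6 and Lemma 8. For the other entries, equivariance lets us evaluate at $g=1$.

Let $\omega\in W_0$ have image $\Phi\in\mathrm{Ind}\,\sigma_0$. By (10),
$$c'_{-1}(k\omega)=c_0(wk\omega)\equiv\Phi(wk)(0)\pmod p .\tag{11}$$
Apply (8) on $U'$, followed by $\varphi^{-1}$. In $\sigma_0$ this gives
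$$\mathrm{cl}'(\omega)(1)=(-1)^{j+1}\sum_k\Phi(wk)(0)\,k^{-1}z^{i-2}=(T\Phi)(1).$$

Now let $i<p$, and let $\omega\in W_1$ have image $\Phi'\in\mathrm{Ind}\,\sigma_1$. Apply (8) to $\omega/p$ on $U$, and use (10):
$$[\omega|_U]\equiv\sum_kc'_0(wk\omega)\,k^{-1}p[e_{-1}]\pmod{p\Lambda^+}.$$
By Lemma 8, $\varphi$ sends this to
$$(-1)^{j'+1}\sum_k\Phi'(wk)(0)\,k^{-1}z^{i'-2}=(T\Phi')(1).$$

It remains to compute $\mathrm{cl}$ when $i=p$. Here $i'=1$ and $j'\equiv j\pmod{p-1}$. Let $\omega\in W_0$ have image $\Phi$. Since $\sigma_1=0$, Lemma 5(i) shows that $\omega|_{U'}$ has the same reduction as $\sum_kc'_{-1}(k\omega)\,k^{-1}e'_{-1}$. For $g\in K$, the reduction of $ge'_{-1}$ is $(\det g)^{j+1}/(az+c)$. Hence
$$c'_0(ge'_{-1})\equiv(\det g)^{j+1}c^{p-2}=(gz^{p-2})(0),\tag{12}$$
where the last action is that of $\sigma_0$. With (11), this gives
$$c'_0(\omega)\equiv(-1)^{j+1}(T\Phi)(1)(0)\pmod p .\tag{13}$$

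Lift $\Phi(1)$ to $P\in R[z]$ of degree at most $p-2$, and write $\omega|_U=Py\,dz+p\eta$ with $\eta\in\mathcal P$. By (5), $p[e_{-1}]=[e_{p-2}]$. So (8) gives
$$[\omega|_U]\equiv[Py\,dz]+\sum_kc_{-1}(k\eta)\,k^{-1}[e_{p-2}]\pmod{p\Lambda}.\tag{14}$$

We claim that $p^2$ divides $c_{-1}(k(Py\,dz))$. Since $\alpha=p/(p+1)$, the series $\sum c_nz^n$ of this form is
$$P_1(z)\,(1-z^{p-1})^{-\alpha}\,\big((1+h_k)^{-1/(p+1)}\big)^p,\qquad P_1\in R[z].$$
Each factor lies in the ring $R[[z,t]]/(zt-p)$ of functions bounded by $1$ on $A$. Reduce modulo $z$, to the ring $\mathbb F[[t]]$. The product becomes a constant times a $p$-th power, so its coefficient of $t$ vanishes. That coefficient is $c_{-1}/p$ modulo $p$, which proves the claim.

By the claim, (10), and (13) applied to $wk\omega$,
$$c_{-1}(k\eta)\equiv c'_0(wk\omega)\equiv(-1)^{j+1}(T\Phi)(wk)(0).$$
So the right side of (14) reduces to $\Phi(1)+(T^2\Phi)(1)$. ∎

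**End of the proof.** By Proposition 9, the pair $(\mathrm{cl},\mathrm{cl}')$ is injective on each graded piece. Since $\bigcap W_n=0$, bounded forms inject into de Rham cohomology.

Extend scalars to $O_E$. By definition, $M_n$ is the kernel of
$$\Theta=\lambda\,\mathrm{cl}'-\mu\,\mathrm{cl}:W_n\longrightarrow J_n .$$
If $i<p$, then $\Theta$ acts on the graded pieces as $\lambda T-\mu$ and $\lambda-\mu T$. If $i=p$, it acts as $\lambda T-\mu(1+T^2)$.

These polynomials are non-zero modulo $\mathfrak m_E$. By (F3) and Pontryagin duality, they act surjectively modulo $\mathfrak m_E$, and hence modulo $p$. By completeness, the sequence
$$0\to M_n\to W_n\xrightarrow{\ \Theta\ }J_n\to0\tag{15}$$
is exact. Since $J_n$ is torsion-free, it stays exact modulo $p$ and modulo $\mathfrak m_E$.

**(d)** Apply the snake lemma to the two-step filtrations of $W_n/p$ and $J_n/p$.

**(a)** The same argument modulo $\mathfrak m_E$ shows that the Pontryagin dual of $M_n/\mathfrak m_E$ is an extension of at most two cokernels as in (F3). So it is admissible. At least one of the polynomials has positive degree modulo $\mathfrak m_E$, so it is also non-zero. Now apply (F4).

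**(b)** The continuous injection $M_n\to\mathrm{JL}(\pi)^\vee\otimes\mathcal L$ has a transpose $\mathrm{JL}(\pi)\to B(\pi,\mathcal L)$. By (F4), a continuous functional on $B(\pi,\mathcal L)$ is an element of $M_n[1/p]$. If it kills the image of $\mathrm{JL}(\pi)$, it is zero. By Hahn–Banach, that image is dense. The map is injective because $B(\pi,\mathcal L)\neq0$ and $\mathrm{JL}(\pi)$ is irreducible.

**(c)** Apply $(-)^d$ to (15). The space $J_n^d$ is the completion of $\mathrm{JL}(\pi)$ for the lattice compactly induced from a lattice in $\rho_\theta^\vee$. This lattice is finitely generated over $O_E[G]$, so the completion is the universal one [Em, Proposition 1.17]. ∎

## 7. Two complements

### 7.1. Pan's lattice

We determine which $W_n$ is the unit ball of the original, unscaled norm.

Let $\gamma(m)\in\mathbb Q/\mathbb Z$ be the valuation above $z_0$ of a generator $y$, when the stabilizer of $z_0$ acts on its fibre by $\langle\beta\rangle^m$. The function $\gamma$ is additive. Applying $\Pi$ shows that it is the same on both sheets.

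The formal group $\mathcal X$ of Lemma 1 is defined over $\breve{\mathbb Z}_p$ and has two commuting actions of $R$. It therefore splits into two factors, which are isogenous through $\Pi$. Each has dimension $1$ and height $2$, and $\mathcal X[\Pi](\mathbb C_p)$ is the $p$-torsion of one of them.

Choose a parameter on that factor that is an eigenvector for $\mu_N$. Its character has exponent $-1$ or $-p$, and it has valuation $1/N$ at the non-zero $p$-torsion points. Hence $\gamma(-1)$ is $1/N$ or $p/N$. By (9),
$$\gamma(pm)-\gamma(m)=-\frac m{p+1}.$$
This excludes the second value, so $\gamma(m)=-m/N$.

Consequently the unit ball is $W_n$ with $n$ odd if the least non-negative residue of $-m$ modulo $N$ exceeds that of $-pm$, and with $n$ even otherwise. This is the case distinction in [P, Theorem 1.12].

### 7.2. The prime 2

*The theorem also holds for $p=2$.* Here $i=2$, $i'=1$, and $V$, $V'$ are lines. Oddness was used in three places.

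*Lemma 3.* Now $1+h_s=-1$, so $se_0=-e_0$ and $se'_0=e'_{-1}$. By (5), $[e'_{-1}]=-[e'_0]$. Thus both lines carry the sign character of $\mathrm{GL}_2(\mathbb F_2)$, which is $\rho_\theta$. Hence $\tau=-1$, and the lemma holds.

*Lemma 4.* The bound from Lemma 2 applies for $n\ge5$. For $n=1,2,3,4$, (5) shows that $[e_{-n}]/[e_0]$ has valuations $-1,1,-2,-1$, and that $[e'_{-n}]/[e'_0]$ has valuations $0,-1,-1,1$. The only failure is $2[e'_{-2}]=[e'_{-1}]$.

The proof of (8) on $U'$ therefore gives the same formula with $c'_{-1}+c'_{-2}/2$ in place of $c'_{-1}$. For $\omega\in W_0$, (9) gives $c'_{-2}(k\omega)/2=c_1(wk\omega)$. This is even, because $wk\omega$ has the same reduction on $U$ as a multiple of $e_0=(1-z)^{-2/3}z^{-\alpha}dz$. So (8) is unchanged for the global forms to which it is applied.

*Formula (12).* When $c$ is even, both sides are now $1$ instead of $0$, because $z^{-1}(1-z)^{-1/3}$ has odd constant term.

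The rest of the proof is unchanged. ∎
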